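\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pin}{\psi_\infty}
\newcommand{\tp}{\tilde\psi}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Optimal decay and asymptotic profiles for large weak solutions\\
of the FENE dumbbell model of polymeric flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\hrule

\begin{abstract}
We determine the large time behavior of weak solutions of the finite extensible nonlinear elastic (FENE) dumbbell model in $\R^d$, $d\ge2$, with the full drag term and with initial data of any size. For integrable data the velocity decays in $L^2$ at the rate $(1+t)^{-\frac d4}$, and the relative entropy at the rate $(1+t)^{-\frac d2-1}$. More generally, for $0<\gamma\le\frac d2+1$ we characterize the data for which the velocity is $O(t^{-\gamma/2})$. We also find the leading terms of the velocity, the polymer distribution and the entropy, which gives matching lower bounds. This removes the smallness and regularity assumptions of \cite{LLY}, and it sharpens the conclusion of that paper for small strong solutions.
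\end{abstract}

\tableofcontents

\section{Introduction}
The subject of this paper is the finite extensible nonlinear elastic (FENE) dumbbell model \cite{Bird,Doi}:
\begin{align}\label{eq0}
\left\{
\begin{array}{l}
u_t+u\cdot\nabla u-\Delta u+\nabla P=\dv\tau,\qquad \dv u=0,\\[1ex]
\psi_t+u\cdot\nabla\psi=\dv_R\big[-\nabla u\,R\psi+\nabla_R\psi+\nabla_R\U\,\psi\big],\\[1ex]
\tau=\int_B(R\otimes\nabla_R\U)\,\psi\,dR,\\[1ex]
u|_{t=0}=u_0,\qquad\psi|_{t=0}=\psi_0,\\[1ex]
(-\nabla u\,R\psi+\nabla_R\psi+\nabla_R\U\,\psi)\cdot n=0\quad\text{on }\partial B.
\end{array}
\right.
\end{align}
The unknowns are the velocity $u(t,x)$, the pressure $P(t,x)$ and the probability density $\psi(t,x,\cdot)$ of the polymer elongation $R$. Here $x\in\R^d$, $d\ge2$, and $R$ lies in the unit ball $B\subset\R^d$. The spring potential is $\U(R)=-k\log(1-|R|^2)$ with $k>0$, and $(\nabla u)_{ij}=\partial_ju_i$. Replacing $\nabla u$ in the second equation by its antisymmetric part gives the co-rotation model. We keep the full drag term. The equilibrium and the deviation from it are
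\[
u=0,\qquad\pin(R)=\frac{(1-|R|^2)^k}{\int_B(1-|R|^2)^k\,dR},\qquad\tp=\psi-\pin .
\]

Local solutions of dumbbell models were constructed, under various restrictions on the potential, by M. Renardy \cite{Renardy}, by B. Jourdain, T. Leli\`evre and C. Le Bris \cite{JLL}, and by H. Zhang and P. Zhang \cite{ZZ}. For all $k>0$, N. Masmoudi obtained global strong solutions of \eqref{eq0} near equilibrium \cite{M08} and global weak solutions for large data \cite{M13}. Entropy methods for the convergence to equilibrium in bounded domains were developed by B. Jourdain, C. Le Bris, T. Leli\`evre and F. Otto \cite{JLLO}.

In the whole space, M. Schonbek \cite{S09} proved algebraic decay for the co-rotation model, and W. Luo and Z. Yin \cite{LY1,LY2} reached the rate $(1+t)^{-d/4}$ for it. For the full drag term, Z. Luo, W. Luo and Z. Yin \cite{LLY}, building on \cite{HZ,LY1}, showed that
\begin{align}\label{old}
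\|u\|_{L^2}\le C(1+t)^{-\frac d4},\qquad\|\tp\|_{L^2(\LL^2)}\le C(1+t)^{-\frac d4-\frac12}
\end{align}
when the data are integrable in $x$ and small in $H^s$, $s>1+\frac d2$. Z. Luo, Z. Meng and Z. Yin \cite{LMY} treated the compressible system for $d=2,3$, with data in $\dot B^{-d/2}_{2,\infty}$ which may be large in $H^2$ but are small in $H^1$. Z. Yao and R. Yu \cite{YY} obtained \eqref{old} for small solutions of an inviscid model with center-of-mass diffusion. For the macroscopic Oldroyd-B model, M. Hieber, T. H. Nguyen, C. Niche and C. Perusato \cite{HNNP} proved two-sided bounds and showed that the stress of small strong solutions is asymptotically Newtonian. Their result for large weak solutions concerns the co-rotation case. A decay characterization for an Oldroyd-B model in critical spaces is given in \cite{CFLW}. As far as we know, every available decay rate for \eqref{eq0} in $\R^d$ requires the solution to be close to equilibrium.

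We prove the rates in \eqref{old} for weak solutions of arbitrary size, with $\tp$ measured by the relative entropy. We also give a necessary and sufficient condition on the data for each rate up to $t^{-\frac{d+2}4}$, and we show that
\[
u\sim V,\qquad\tp\sim\tfrac12(R\cdot\nabla V\,R)\,\pin,\qquad\text{where}\quad V_t=\nu\Delta V,\quad\nu=1+\frac1{2(d+2k+2)} .
\]
The corresponding theory for the Navier--Stokes equations is due to M. Schonbek \cite{S85} and M. Wiegner \cite{W}. See \cite{Sk,Br} for characterizations of the rates and \cite{Ca,FM} for profiles.

The argument of \cite{LLY} rests on a cancellation in an energy that is quadratic in $\tp$, and on the smallness of $\|\nabla u\|_{L^\infty}$. For a weak solution both quantities may be infinite. The free energy gives only $\tau-\Id\in L^2_{t,x}$, which is too weak to treat $\dv\tau$ as a force. Instead we remove the stress from the equation. We construct bounded moments $A_0,A_1,\dots$ of $\psi$ and a symbol $\lambda(\xi)=\nu|\xi|^2+O(|\xi|^4)$ such that, at low frequencies,
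\[
\hat v=\hat u+i\PP\sum_{j\ge0}\lambda^j\hat A_j\,\xi\qquad\text{solves}\qquad\hat v_t+\lambda\hat v=i\PP N\xi .
\]
Here $\PP$ is the Leray projection, and $N$ is purely quadratic and bounded by the free energy and its dissipation. The equation for $A_0$ is the classical Giesekus formula for the stress \cite{Bird}, which is also used in \cite{YY}. The higher moments eliminate the linear remainder that this formula leaves. Fourier splitting then gives the decay of $u$. No higher order energy estimate is available, so we obtain the faster decay of $\tp$ and its profile by subtracting the low frequency motion from the free energy. The value of $\nu$ and the form of the profile of $\tp$ agree with the formal slow flow expansion in \cite{Bird}.

Section 2 contains the notation, three lemmas and the statements of the results. The decay rates are proved in Section 3 and the profiles in Section 4. Section 5 shows that solutions of the class we consider exist for the large data of \cite{M13}, and that this class contains every weak solution when $d=2$.

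\section{Preliminaries and main results}
We write $\|\cdot\|$ for the norm of $L^2(\R^d)$, and $\nabla$, $\dv$ for derivatives in $x$. The Fourier transform in $x$ is unitary, $\PP=\Id-\xi\otimes\xi/|\xi|^2$, and
\[
\|z\|_{(r)}=\|\hat z\|_{L^2(|\xi|\le r)},\qquad\gamma_*=\frac d2+1,\qquad a=\frac1{d+2k+2},\qquad\nu=1+\frac a2 .
\]
Let $\|\psi\|_{\LL^q}^q=\int_B|\psi/\pin|^q\pin\,dR$ and $L^p(\LL^q)=L^p(\R^d;\LL^q)$. Thus $\LL^1=L^1(B)$. Beta integrals give
\begin{align}\label{beta}
\int_BR\otimes R\,\pin\,dR=a\,\Id,\qquad\int_B|R|^4\pin\,dR=\frac{d(d+2)}{(d+2k+2)(d+2k+4)} .
\end{align}
For a probability density $\psi$ on $B$ we put $f=\psi/\pin$, $\sigma=\tau-\Id$ and
\[
h(\psi)=\int_B\psi\log f\,dR,\qquad\iota(\psi)=4\int_B|\nabla_R\sqrt f|^2\pin\,dR .
\]
The relative entropy, Fisher information, free energy and dissipation are
\[
H=\int_{\R^d}h(\psi)\,dx,\qquad I=\int_{\R^d}\iota(\psi)\,dx,\qquad E=\tfrac12\|u\|^2+H,\qquad D=\|\nabla u\|^2+I .
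\]

The first lemma combines Pinsker's inequality with the logarithmic Sobolev inequality on a convex domain.
\begin{lemm}[\cite{BE,BL}]\label{LSI}
Let $\Psi$ be a smooth positive probability density on $B$ with $-\nabla_R^2\log\Psi\ge\kappa\,\Id$, $\kappa>0$. For every probability density $\psi$ on $B$,
\[
\tfrac12\|\psi-\Psi\|_{\LL^1}^2\le\int_B\psi\log\frac\psi\Psi\,dR\le\frac2\kappa\int_B\Big|\nabla_R\sqrt{\psi/\Psi}\Big|^2\Psi\,dR .
\]
\end{lemm}
Since $\nabla_R^2\U\ge2k\,\Id$, it follows that
\begin{align}\label{HI}
\tfrac12\|\tp\|_{L^2(\LL^1)}^2\le H\le\frac I{4k}.
\end{align}

The second lemma is a variant of the stress estimate in \cite{M13}.
\begin{lemm}\label{ibp}
Let $\iota(\psi)<\infty$. Then $\psi/(1-|R|)\in L^1(B)$. If $W$ is a bounded, locally Lipschitz vector field on $B$ with $|\dv_RW|\le C/(1-|R|)$, then
\begin{align}\label{ibp1}
\int_BW\cdot\nabla_Rf\,\pin\,dR=\int_B(W\cdot\nabla_R\U-\dv_RW)\,\psi\,dR .
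\end{align}
In particular, $\sigma=\int_BR\otimes\nabla_Rf\,\pin\,dR$ and $|\sigma|^2\le\iota(\psi)$.
\end{lemm}
\begin{proof}
By the Cauchy--Schwarz inequality, $\int_B|\nabla_Rf|\pin\,dR\le\iota(\psi)^{1/2}$. Let $\chi_n$ be radially nonincreasing, equal to $1$ for $|R|\le1-\frac2n$ and to $0$ for $|R|\ge1-\frac1n$, with $|\nabla_R\chi_n|\le Cn$. Formula \eqref{ibp1} holds for $\chi_nW$. Taking $W=R$ and using $R\cdot\nabla_R\chi_n\le0$, we find
\[
\int_B\chi_n\,R\cdot\nabla_R\U\,\psi\,dR\le d+\iota(\psi)^{1/2}.
\]
This proves the first claim. Hence $\int_B|\nabla_R\chi_n|\psi\,dR\to0$, and \eqref{ibp1} follows. For the last claim take $W=R_ie_j$.
\end{proof}

The third lemma provides the test functions for our moments. Let
\[
Y=R\otimes R-\frac{|R|^2}d\Id,\qquad\phi_{-1}=\frac{2k}{1-|R|^2}\,Y,\qquad\phi_0=\frac12Y .
\]
Note that $\phi_{-1}$ is the traceless part of $R\otimes\nabla_R\U$.
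\begin{lemm}\label{phi}
There are functions $\phi_j=q_j(|R|)Y\in W^{2,\infty}_{loc}(B)$, $j\ge0$, with $q_0=\frac12$, such that
\[
-\Delta_R\phi_j+\nabla_R\U\cdot\nabla_R\phi_j=\phi_{j-1},\qquad0\le q_j\le\tfrac12(4k)^{-j},\qquad|\phi_j|+|\nabla_R\phi_j|\le C(4k)^{-j},
\]
where $C$ depends only on $d$ and $k$.
\end{lemm}
\begin{proof}
The entries of $Y$ are harmonic and homogeneous of degree two. With $r=|R|$ and $\varpi=r^{d+3}(1-r^2)^k$, this gives
\[
(-\Delta_R+\nabla_R\U\cdot\nabla_R)(qY)=(\mathcal Tq)Y,\qquad\mathcal Tq=-\frac{(\varpi q')'}{\varpi}+\frac{4k}{1-r^2}\,q .
\]
The case $j=0$ follows. Now let $0\le p\le L$ on $(0,1)$. The Lax--Milgram theorem gives a weak solution of $\mathcal Tq=p$ in the space of all $q\in H^1_{loc}(0,1)$ with $\int_0^1(q'^2+\frac{4k}{1-r^2}q^2)\varpi\,dr<\infty$. As $k>0$, this space contains all Lipschitz functions. Testing with $q_-$ and with $(q-\frac L{4k})_+$ yields $0\le q\le\frac L{4k}$. Testing with Lipschitz approximations of the indicators of $(0,r)$ and $(r,1)$ yields
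\[
\varpi(r)q'(r)=\int_0^r\Big(\frac{4kq}{1-s^2}-p\Big)\varpi\,ds=-\int_r^1\Big(\frac{4kq}{1-s^2}-p\Big)\varpi\,ds .
\]
We use the first formula for $r\le\frac12$ and the second for $r\ge\frac12$, and get $|q'(r)|\le CLr$. By the equation, $q''$ is bounded on $(0,r_0)$ for each $r_0<1$. The lemma follows by induction, with $p=q_{j-1}$.
\end{proof}

We turn to the class of solutions.
\begin{defi}\label{def}
A \emph{weak solution} of \eqref{eq0} is a pair $(u,\psi)$ on $[0,\infty)$ with the following properties. The field $u$ is divergence free and weakly continuous in $L^2$. The function $\psi\ge0$ is weakly continuous in $L^1_{loc}(\R^d;\LL^1)$, and $\int_B\psi\,dR=1$. One has $\sup_tE+\int_0^\infty D\,dt<\infty$. The momentum equation holds against divergence free test fields, and for all $\phi\in C^1(\overline B)$
\begin{align}\label{weak}
\partial_t\int_B\phi\psi\,dR+\dv\Big(u\int_B\phi\psi\,dR\Big)=\int_B(\nabla u\,Rf-\nabla_Rf)\cdot\nabla_R\phi\,\pin\,dR
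\end{align}
in the sense of distributions.

A weak solution is \emph{admissible} if there is a function $\E=E+\omega$ on $[0,\infty)$, with $0\le\omega<\infty$, such that
\begin{align}\label{adm}
\E(t)+\int_s^tD\,dt'\le\E(s)\quad\text{for all }0\le s\le t,\qquad\int_0^\infty e^t\omega(t)\,dt<\infty .
\end{align}
\end{defi}
By approximation, \eqref{weak} extends to Lipschitz $\phi$. Admissibility is a relaxation of the usual strong energy inequality
\begin{align}\label{SEI}
E(t)+\int_s^tD\,dt'\le E(s)\qquad\text{for a.e. }s\text{ and all }t\ge s .
\end{align}
Indeed, if \eqref{SEI} holds, then $\E(s)=\sup_{t\ge s}\big(E(t)+\int_s^tD\big)$ satisfies \eqref{adm} with $\omega=0$ a.e.

We recall Masmoudi's existence theorem in the case of unit polymer density.
\begin{theo}[\cite{M13}]\label{thM}
Let $u_0\in L^2$ be divergence free. Let $\psi_0\ge0$ have finite relative entropy, with $\int_B\psi_0\,dR=1$, and assume that
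\begin{align}\label{log2}
\int_{\R^d}\frac{n_0^2}{1+n_0}\,dx<\infty,\qquad n_0=\Big(\int_B\psi_0\log^2\frac{\psi_0}{\pin}\,dR\Big)^{1/2}.
\end{align}
Then \eqref{eq0} has a weak solution with $E(t)+\int_0^tD\le E(0)$ for all $t\ge0$.
\end{theo}
This energy inequality starts only from time zero. The next proposition, proved in Section 5, supplies what we need.
\begin{prop}\label{exist}
\textup{(i)} For every $d\ge2$ and all data as in Theorem \ref{thM}, there is an admissible weak solution.

\textup{(ii)} If $d=2$, every weak solution is admissible.
\end{prop}

In the three theorems below, $d\ge2$ and $k>0$ are arbitrary, nothing is assumed to be small, and the constants may depend on the solution.
\begin{theo}\label{th1}
Every admissible weak solution satisfies $E(t)\to0$ as $t\to\infty$. If moreover $u_0\in L^1$ and $\tp_0\in L^{\frac d{d-1}}(\LL^1)$, then
\[
\|u\|_{L^2}\le C(1+t)^{-\frac d4},\qquad\|\tp\|_{L^2(\LL^1)}+H^{\frac12}\le C(1+t)^{-\frac d4-\frac12}.
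\]
In fact the left-hand sides are $o(t^{-\frac d4})$ and $o(t^{-\frac d4-\frac12})$ respectively.
\end{theo}
For $d=2$ the condition on $\tp_0$ holds automatically, by \eqref{HI}.

To describe all the rates we introduce the slow part of the solution. Let
\[
A_j=\int_B\phi_j\psi\,dR=\int_B\phi_j\tp\,dR\quad(j\ge-1),\qquad Q_j=\int_B(\nabla u\,R\cdot\nabla_R)\phi_j\,\tp\,dR\quad(j\ge0),
\]
\[
b_j=\frac{2k}{d(d+2)}\int_B\frac{|R|^4q_j}{1-|R|^2}\,\pin\,dR,\qquad b(\lambda)=\sum_{j\ge0}b_j\lambda^j .
\]
Then $b_0=\frac a2$ and $0\le b_j\le b_0(4k)^{-j}$. By the inverse function theorem there is $\delta\in(0,1]$ such that, for $|\xi|\le\delta$, we can define $\lambda=\lambda(\xi)$ by
\begin{align}\label{lambda}
\lambda=(1+b(\lambda))|\xi|^2,\qquad\lambda=\nu|\xi|^2+O(|\xi|^4),\qquad|\xi|^2\le\lambda\le2|\xi|^2\le2k .
\end{align}
The proofs impose three further upper bounds on $\delta$, each depending only on $d$ and $k$. Define $v$, and $v_0=v(0)$, by
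\begin{align}\label{defv}
\hat v=\mathbf 1_{|\xi|\le\delta}\Big(\hat u+i\PP\sum_{j\ge0}\lambda^j\hat A_j\,\xi\Big).
\end{align}
The field $v_0$ is a linear function of $(u_0,\tp_0)$.

\begin{theo}\label{th2}
Let $(u,\psi)$ be an admissible weak solution and let $0<\gamma\le\gamma_*$. The following are equivalent.
\begin{itemize}
\item[\textup{(a)}] $\|v_0\|_{(r)}=O(r^\gamma)$ as $r\to0$, that is, $v_0\in\dot B^{-\gamma}_{2,\infty}$.
\item[\textup{(b)}] $\|u(t)\|_{L^2}\le C(1+t)^{-\gamma/2}$ for all $t\ge0$.
\end{itemize}
If they hold, then
\begin{align}\label{Hdecay}
\|\tp(t)\|_{L^2(\LL^1)}^2+H(t)+\int_t^{t+1}D\,ds\le C(1+t)^{-\gamma-1}.
\end{align}
\end{theo}

\begin{theo}\label{th3}
In the setting of Theorem \ref{th2}, assume \textup{(a)}. Put $M=0$ if $\gamma<\gamma_*$, and
\[
M=(2\pi)^{-\frac d2}\int_0^\infty\!\!\int_{\R^d}(Q_0-u\otimes u)\,dx\,dt\qquad\text{if }\gamma=\gamma_* .
\]
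Let $\hat V=e^{-\nu t|\xi|^2}(\hat v_0+\mathbf 1_{|\xi|\le\delta}\,i\PP M\xi)$ and $g=\frac12R\cdot\nabla V\,R$. Then, as $t\to\infty$,
\begin{gather}
\|u-V\|_{L^2}=o(t^{-\frac\gamma2}),\label{p1}\\
\|\tp-g\pin\|_{L^2(\LL^1)}=o(t^{-\frac{\gamma+1}2}),\label{p2}\\
H=\frac{\|\nabla V\|_{L^2}^2}{8(d+2k+2)(d+2k+4)}+o(t^{-\gamma-1}),\label{p3}\\
\int_t^{t+1}\Big(\|\nabla(u-V)\|_{L^2}^2+\big\|\tau-\Id-(\nu-1)(\nabla V+\nabla V^T)\big\|_{L^2}^2\Big)ds=o(t^{-\gamma-1}).\label{p4}
\end{gather}
\end{theo}

\begin{rema}\label{data}
Condition \textup{(a)} is easy to check. Let $\tp_0\in L^p(\LL^1)$ with $1\le p\le2$; this always holds for $p=2$. By Lemma \ref{phi} and the Hausdorff--Young inequality, $\sum_{j\ge0}(2k)^j|\hat A_j(0)|\in L^{p'}$. H\"older's inequality then gives
\begin{align}\label{v0u0}
\|v_0-u_0\|_{(r)}=O\big(r^{1+\frac dp-\frac d2}\big),\qquad\text{with $o$ in place of $O$ if }p>1 .
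\end{align}
So $v_0$ can be replaced by $u_0$ in \textup{(a)} whenever $\gamma\le1+\frac dp-\frac d2$, and for all $\gamma\le\gamma_*$ if $p=1$. For example, $(1+|x|)u_0\in L^1$ and $\tp_0\in L^1(\LL^1)$ give $\|u\|_{L^2}\le C(1+t)^{-\frac{d+2}4}$.

In the same way $\|v_0-u_0-\PP\dv A_0(0)\|_{(r)}=o(r^3)$. For $d\le4$ one may therefore always replace $v_0$ in \textup{(a)} by $u_0+\frac12\PP\dv\int_BR\otimes R\,\tp_0\,dR$.
\end{rema}

\begin{rema}
Corollary \ref{lower} gives lower bounds and shows that the exponents in Theorem \ref{th1} are optimal. The norm $L^2(\LL^2)$ in \eqref{old} may be infinite for our data, but for the solutions of \cite{LLY} our results hold in that norm too (Corollary \ref{strong}). For $d\ge3$ we make no claim about weak solutions which satisfy the energy inequality only from time zero.
\end{rema}

\section{The $L^2$ decay rate}
In this section and the next, $(u,\psi)$ is an admissible weak solution. We write $u=u^\ell+u^h$ with $\hat u^\ell=\mathbf 1_{|\xi|\le\delta}\hat u$. Differential inequalities involving $\E$ are understood in integrated form between any two times. We start with the equation for $v$.

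\begin{prop}\label{slow}
For $|\xi|\le\delta$ we have $\hat v_t+\lambda\hat v=i\PP N\xi$, where
\[
N=-\widehat{u\otimes u}+\sum_{j\ge0}\lambda^j\Big(\hat Q_j-i\sum_l\xi_l\,\widehat{u_lA_j}\Big).
\]
For a.e. $t$, the function $N$ is continuous in $\xi$. With constants depending only on $d$ and $k$,
\begin{gather}
|N|\le|\widehat{u\otimes u}|+C(D+|\xi|^2E)\le C(E+D),\qquad|N\xi|\le CE^{\frac12}D^{\frac12},\label{N}\\
\big\||\xi|^{-1}(\hat u^\ell-\hat v)\big\|\le CH^{\frac12}.\label{uv}
\end{gather}
\end{prop}
\begin{proof}
For a traceless matrix $G$, the mean of $Y(R\cdot GR)$ over the sphere $|R|=r$ is $\frac{r^4}{d(d+2)}(G+G^T)$. Integrating by parts, we therefore have
\[
\int_B(GR\cdot\nabla_R)\phi_j\,\pin\,dR=\int_B\phi_j\,(GR\cdot\nabla_R\U)\,\pin\,dR=b_j(G+G^T).
\]
Take the entries of $\phi_j$ as test functions in \eqref{weak}, and apply \eqref{ibp1} to their gradients. By Lemma \ref{phi},
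\begin{align}\label{Aj}
\partial_tA_j+\sum_l\partial_l(u_lA_j)+A_{j-1}=b_j(\nabla u+\nabla u^T)+Q_j,\qquad j\ge0 .
\end{align}
Lemma \ref{phi} and \eqref{HI} give
\begin{align}\label{Ajb}
\|A_j\|\le C(4k)^{-j}H^{\frac12},\qquad\|Q_j\|_{L^1}\le C(4k)^{-j}\|\nabla u\|H^{\frac12},\qquad j\ge0 .
\end{align}
Since $A_{-1}$ is the traceless part of $\sigma$, we have $\|A_{-1}\|^2\le I$ and
\begin{align}\label{uhat}
\hat u_t+|\xi|^2\hat u=i\PP\big(\hat A_{-1}-\widehat{u\otimes u}\big)\xi .
\end{align}
Thus $\hat u$ and $\hat A_j$, $j\ge0$, are locally absolutely continuous in time with values in $L^2(|\xi|\le\delta)$. As $\lambda\le2k$, we may multiply the Fourier transform of \eqref{Aj} by $\lambda^j$ and sum over $j$. For $m=\sum_{j\ge0}\lambda^j\hat A_j$ the result is
\[
m_t+\lambda m+\hat A_{-1}=ib(\lambda)(\hat u\otimes\xi+\xi\otimes\hat u)+N+\widehat{u\otimes u}.
\]
Apply the map $m\mapsto i\PP m\xi$ and add \eqref{uhat}. The terms containing $\hat A_{-1}$ cancel. Since $\xi\cdot\hat u=0$, we obtain
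\[
\hat v_t+(1+b(\lambda))|\xi|^2\hat u+\lambda\,i\PP m\xi=i\PP N\xi .
\]
By \eqref{lambda} this is the stated equation.

From \eqref{Ajb} we get \eqref{uv}, the continuity of $N$, and
\[
|N+\widehat{u\otimes u}|\le C(\|\nabla u\|+|\xi|\,\|u\|)H^{\frac12}.
\]
Now \eqref{N} follows from $H\le\min(E,\frac D{4k})$ and $|\widehat{u\otimes u}\,\xi|=|\widehat{u\cdot\nabla u}|\le\|u\|\,\|\nabla u\|$.
\end{proof}

We shall use the equation in the form
\begin{align}\label{duh}
\hat v(t)=e^{-t\lambda}\hat v_0+\int_0^te^{-(t-s)\lambda}\,i\PP N(s)\xi\,ds .
\end{align}
For $0<r\le\delta$, \eqref{uv} gives $\frac12\|u\|^2\le\|v\|_{(r)}^2+CH+\frac1{2r^2}\|\nabla u\|^2$. Choosing $\delta$ so small that $1+C\le4k\delta^{-2}$, we deduce from \eqref{HI} that
\begin{align}\label{split}
E\le\|v\|_{(r)}^2+r^{-2}D,\qquad0<r\le\delta .
\end{align}

\begin{prop}\label{zero}
$\E(t)\to0$ as $t\to\infty$.
\end{prop}
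\begin{proof}
Since $E$ is bounded and $D$ is integrable, \eqref{N} and \eqref{duh} give
\[
|\hat v(t,\xi)|\le|\hat v_0(\xi)|+C|\xi|+|\xi|\int_0^te^{-(t-s)|\xi|^2}|\widehat{u\otimes u}|\,ds .
\]
The last term is at most $C|\xi|^{-1}$, which is locally square integrable if $d\ge3$. It is also at most $(\int_0^\infty|\widehat{u\otimes u}|^2ds)^{1/2}$. This is square integrable if $d=2$, because then $\|u\otimes u\|\le C\|u\|\,\|\nabla u\|$. In both cases $\sup_t\|v(t)\|_{(r)}\to0$ as $r\to0$. By \eqref{split} and the monotonicity of $\E$,
\[
\E(t+1)\le\sup_s\|v(s)\|_{(r)}^2+\int_t^{t+1}(r^{-2}D+\omega)\,ds .
\]
Let $t\to\infty$ and then $r\to0$.
\end{proof}

The next proof uses Schonbek's Fourier splitting \cite{S85}, with Wiegner's logarithmic step \cite{W} for $d=2$.
\begin{prop}\label{equiv}
Let $0<\gamma\le\gamma_*$. Conditions \textup{(a)} and \textup{(b)} of Theorem \ref{th2} are both equivalent to
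\begin{align}\label{Edecay}
\E(t)\le C(1+t)^{-\gamma}.
\end{align}
\end{prop}
\begin{proof}
Put $X(t)=1+\int_0^tE\,ds$ and $X_\gamma(t)=1+\int_0^t(1+s)^{-\gamma}ds$. Recall that $\gamma_*\ge2$. Considering separately $\gamma<1$, $\gamma=1$ and $\gamma>1$, we see that
\begin{align}\label{Xg}
t^{-\gamma_*/2}X_\gamma(t)=O(t^{-\gamma/2})\ \text{ as }t\to\infty,\qquad\text{with $o$ in place of $O$ if }\gamma<\gamma_* .
\end{align}
By \eqref{N} and \eqref{duh},
\begin{align}\label{low}
\|\hat v(t)-e^{-t\lambda}\hat v_0\|_{L^2(|\xi|\le r)}\le Cr^{\gamma_*}X(t).
\end{align}
Let $\theta(t)$ be either $(T+t)^{d+2}$ or $\log^3(T+t)$, with $T$ so large that $r(t):=(\theta'/\theta)^{1/2}\le\delta$. From \eqref{adm} we have $(\theta\E)'\le\theta'(E+\omega-r^{-2}D)$. Hence, by \eqref{split},
\begin{align}\label{FS}
\theta(t)\E(t)\le C+\int_0^t\theta'(s)\,\|v(s)\|_{(r(s))}^2\,ds .
\end{align}

Assume (a). Then $\|v\|_{(r)}^2\le Cr^{2\gamma}+Cr^{2\gamma_*}X^2$, and the polynomial weight gives
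\begin{align}\label{EX}
X'(t)\le\E(t)\le C(1+t)^{-\gamma}+C(1+t)^{-\gamma_*}X(t)^2 .
\end{align}
We claim that $(1+t)^{-\gamma_*}X(t)$ is integrable on $(0,\infty)$. For $d\ge3$ this follows from $X\le C(1+t)$. For $d=2$ the same bound and the logarithmic weight give
\[
\log^3(T+t)\,\E(t)\le C+C\int_0^t\frac{\log^2(T+s)}{T+s}\Big((T+s)^{-\gamma}+\log^{-2}(T+s)\Big)ds\le C\log(T+t).
\]
So $X\le C(1+t)\log^{-2}(2+t)$, and the claim holds again. We can now read \eqref{EX} as a linear inequality for $X$ with an integrable coefficient. Gronwall's lemma yields $X\le CX_\gamma$, and \eqref{Edecay} follows from \eqref{EX} and \eqref{Xg}.

Clearly \eqref{Edecay} implies (b). Conversely, $E\le\|u\|^2+r^{-2}D$ for $r\le\delta$, so \eqref{FS} also holds with $\|u\|$ in place of $\|v\|_{(r)}$. With the polynomial weight this shows that (b) implies \eqref{Edecay}.

Finally assume \eqref{Edecay}, so that $X\le CX_\gamma$. For $t=r^{-2}$ we have $e^{-t\lambda}\ge e^{-2}$ on $|\xi|\le r$. By \eqref{low}, \eqref{uv} and \eqref{Xg},
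\[
\|v_0\|_{(r)}\le CE(r^{-2})^{\frac12}+Cr^{\gamma_*}X_\gamma(r^{-2})\le Cr^\gamma .
\]
This is (a).
\end{proof}

Two elementary facts will be used repeatedly. First, if $\hat z\in L^2$ is supported in $|\xi|\le\delta$ and $\|z\|_{(r)}=O(r^\gamma)$, then for every $l\ge0$
\begin{align}\label{heat}
\big\||\xi|^le^{-t|\xi|^2}\hat z\big\|=O\big((1+t)^{-\frac{\gamma+l}2}\big).
\end{align}
To see this, split the frequencies into the ball $|\xi|\le t^{-1/2}$ and dyadic annuli around it. Second, let $y,z,e\ge0$ and $c>0$. Multiplication by $\exp(ct)$ shows that
\begin{align}\label{gron}
y'+cy+z\le e\ \text{ for large }t,\quad\int_t^{t+1}e=O(t^{-\beta})\quad\Longrightarrow\quad y(t)+\int_t^{t+1}z=O(t^{-\beta}).
\end{align}
Both facts remain true with $o$ in place of $O$ in the hypothesis and in the conclusion.

We now remove the low frequency kinetic energy from $\E$ and gain one power of $t$.
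\begin{prop}\label{high}
Assume \textup{(a)}, and let $F=\E-\frac12\|u^\ell\|^2=\frac12\|u^h\|^2+H+\omega$. Then
\begin{align}\label{Fdecay}
F(t)+\int_t^{t+1}D\,ds\le C(1+t)^{-\beta}
\end{align}
holds with $\beta=\gamma+1$.
\end{prop}
\begin{proof}
From \eqref{uhat} and $\int(u\cdot\nabla u^\ell)\cdot u^\ell\,dx=0$ we have
\[
\frac12\frac d{dt}\|u^\ell\|^2=-\|\nabla u^\ell\|^2-\int\sigma:\nabla u^\ell\,dx+\int(u\cdot\nabla u^\ell)\cdot u^h\,dx .
\]
Also $\|\nabla u^\ell\|_{L^\infty}\le C\delta^{d/2}\|\nabla u\|$ and $\|u^h\|\le\delta^{-1}\|\nabla u\|$. Subtracting the identity from \eqref{adm}, we get
\begin{align}\label{F1}
F'\le-\|\nabla u^h\|^2-I+\int\sigma:\nabla u^\ell\,dx+C\|u\|D .
\end{align}
By Proposition \ref{zero}, $C\|u\|\le\frac18$ for large $t$. Using $\|\sigma\|^2\le I$ and \eqref{uv}, we obtain for such $t$
\[
F'+\tfrac38D\le\tfrac32\|\nabla u^\ell\|^2\le3\|\nabla v\|^2+C\delta^4H .
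\]
This $C$ depends only on $d$ and $k$, so the last term is at most $\frac18D$ if $\delta$ is small. Moreover $F\le\delta^{-2}D+\omega$. Hence, with $c=\delta^2/8$,
\begin{align}\label{F2}
F'+cF+\tfrac18D\le3\|\nabla v\|^2+c\,\omega\qquad\text{for large }t .
\end{align}

By \eqref{Edecay} and \eqref{adm}, estimate \eqref{Fdecay} holds with $\beta=\gamma$. Suppose that it holds for some $\beta\in[\gamma,\gamma+1]$. Write the integral in \eqref{duh} as $w_1+w_2$, where $w_1$ is the part over $(0,\frac t2)$. Note that
\[
\big\||\xi|^{l+1}e^{-t\lambda}\big\|_{L^2(|\xi|\le\delta)}\le C(1+t)^{-\frac{\gamma_*+l}2}.
\]
The bound $|N|\le C(E+D)$ therefore gives, for $l=0,1$,
\begin{align}\label{w1}
\big\||\xi|^lw_1\big\|\le C(1+t)^{-\frac{\gamma_*+l}2}X_\gamma(t).
\end{align}
For $w_2$ we use the bound on $|N\xi|$ and sum over time intervals of unit length. Since $\gamma_*\ge2$,
\begin{align}\label{w2}
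\big\||\xi|w_2\big\|\le C\int_{t/2}^t(1+t-s)^{-\frac{\gamma_*}2}E^{\frac12}D^{\frac12}\,ds\le C(1+t)^{-\frac{\gamma+\beta}2}\log(2+t).
\end{align}
Together with \eqref{heat} and \eqref{Xg}, these estimates show that
\[
\|\nabla v\|^2\le C(1+t)^{-\beta'},\qquad\beta'=\min\big(\gamma+1,\ \beta+\tfrac\gamma2\big).
\]
By \eqref{F2} and \eqref{gron}, estimate \eqref{Fdecay} holds with $\beta'$ in place of $\beta$. We reach $\gamma+1$ after finitely many steps.
\end{proof}

Propositions \ref{equiv} and \ref{high}, together with \eqref{HI}, prove Theorem \ref{th2}.

\section{The asymptotic profile}
We assume (a) and prove Theorem \ref{th3}. If $\gamma=\gamma_*$, then $E+D$ is integrable in time, so $M=\int_0^\infty N(s,0)\,ds$ is well defined. The field $V$ is real and divergence free, and $V_t=\nu\Delta V$. By \eqref{heat} and Bernstein's inequality,
\begin{align}\label{V}
\|\nabla^lV\|+\|\nabla^lV\|_{L^\infty}\le C_l(1+t)^{-\frac{\gamma+l}2},\qquad l\ge0 .
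\end{align}

\begin{prop}\label{prof1}
For $l=0,1$ we have $\|\nabla^l(v-V)\|=o(t^{-\frac{\gamma+l}2})$. Moreover, \eqref{p1} holds.
\end{prop}
\begin{proof}
By \eqref{lambda}, $|e^{-t\lambda}-e^{-\nu t|\xi|^2}|\le Ct|\xi|^4e^{-t|\xi|^2}$. So by \eqref{heat}, replacing $e^{-t\lambda}\hat v_0$ with $e^{-\nu t|\xi|^2}\hat v_0$ in \eqref{duh} costs $O(t^{-\frac{\gamma+l}2-1})$. Next,
\[
\|w_2\|\le C\int_{t/2}^t(1+t-s)^{-\frac{\gamma_*}2}(E+D)\,ds=O(t^{-\gamma}\log t),
\]
and \eqref{w2} with $\beta=\gamma+1$ gives $\||\xi|w_2\|=O(t^{-\gamma-\frac12}\log t)$. Both are small enough. If $\gamma<\gamma_*$, so is $w_1$, by \eqref{w1} and \eqref{Xg}.

Let $\gamma=\gamma_*$. The substitution $\xi=\zeta/\sqrt t$ gives
\[
t^{\frac{\gamma_*+l}2}\big\||\xi|^l\big(w_1-e^{-\nu t|\xi|^2}i\PP M\xi\big)\big\|_{L^2(|\xi|\le\delta)}\le\Big\||\zeta|^{l+1}\int_0^\infty|J_t(s,\zeta)|\,ds\Big\|_{L^2(|\zeta|\le\delta\sqrt t)},
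\]
where
\[
J_t(s,\zeta)=\mathbf 1_{s<t/2}\,e^{-(t-s)\lambda(\zeta/\sqrt t)}N(s,\zeta/\sqrt t)-e^{-\nu|\zeta|^2}N(s,0).
\]
We have $J_t\to0$ a.e. and $|J_t|\le Ce^{-|\zeta|^2/2}(E+D)(s)$. The right-hand side thus tends to zero by dominated convergence. This proves the first assertion.

Finally, \eqref{uv} and Proposition \ref{high} give $\|u-v\|\le CF^{1/2}=O(t^{-\frac{\gamma+1}2})$, and \eqref{p1} follows.
\end{proof}

\begin{prop}\label{prof2}
The relations \eqref{p2}, \eqref{p3} and \eqref{p4} hold.
\end{prop}
\begin{proof}
We denote by $\epsilon(t)$ any function with $\int_t^{t+1}|\epsilon|\,ds=o(t^{-\gamma-1})$. By \eqref{Hdecay} and \eqref{V}, the product of $D+H+\|\nabla V\|^2$ with a function tending to zero is of this type. So are $\omega$, $\|\nabla^2V\|^2$ and $\|\nabla(v-V)\|^2$. We consider only times so large that $\|\nabla V\|_{L^\infty}\le\min(k,1)$.

\emph{Step 1: a comparison state.} Let $S=\frac12(\nabla V+\nabla V^T)$. Then $g=\phi_0:S$, $\nabla_Rg=SR$ and $\int_Bg\pin\,dR=0$. Put
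\[
\Psi=Z^{-1}e^g\pin,\qquad Z=\int_Be^g\pin\,dR .
\]
Taylor's formula and the identity $\partial_t\log Z=\int_Bg_t(\Psi-\pin)\,dR$ give
\begin{align}\label{taylor}
\begin{gathered}
|\Psi-(1+g)\pin|\le C|S|^2\pin,\qquad|\nabla\Psi|\le C|\nabla S|\pin,\\
\log Z=\frac12\int_Bg^2\pin\,dR+O(|S|^3),\qquad|\partial_t\log Z|\le C|S||S_t| .
\end{gathered}
\end{align}
The entropy and the Fisher information of $\psi$ relative to $\Psi$ are
\begin{align}
H_*&=\iint\psi\log\frac\psi\Psi\,dR\,dx=H-\int A_0:S\,dx+\int\log Z\,dx,\label{Hs}\\
I_*&=\iint\big|2\nabla_R\sqrt f-\sqrt f\,SR\big|^2\pin\,dR\,dx=I-2\int\sigma:S\,dx+a\|S\|^2+\epsilon .\label{Is}
\end{align}
In \eqref{Is} we used Lemma \ref{ibp}, \eqref{beta} and $\iint|SR|^2|\tp|\le C\|S\|_{L^\infty}\|S\|H^{1/2}$. Since $-\nabla_R^2\log\Psi\ge k\,\Id$, Lemma \ref{LSI} yields
\begin{align}\label{HIs}
\tfrac12\|\psi-\Psi\|_{L^2(\LL^1)}^2\le H_*\le\frac{I_*}{2k}.
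\end{align}
Moreover $\sigma-aS=\int_BR\otimes(\nabla_Rf-fSR)\pin\,dR+\int_BR\otimes SR\,\tp\,dR$, so that
\begin{align}\label{sig}
\|\sigma-aS\|\le I_*^{\frac12}+C\|S\|_{L^\infty}H^{\frac12}.
\end{align}

\emph{Step 2: the modulated energy.} Let
\[
K=F-\int A_0:S\,dx+\int\log Z\,dx=\tfrac12\|u^h\|^2+H_*+\omega .
\]
We test \eqref{Aj} for $j=0$ with $S$, which is smooth and has frequencies in $|\xi|\le\delta$. As $2b_0=a$,
\[
\frac d{dt}\int A_0:S\,dx=-\int\sigma:S\,dx+a\int S:\nabla u^\ell\,dx+\int\big(Q_0:S+A_0:(S_t+u\cdot\nabla S)\big)dx .
\]
The last integral is bounded by
\[
CH^{\frac12}\big(\|\nabla u\|\,\|S\|_{L^\infty}+\|S_t\|+\|u\|\,\|\nabla S\|_{L^\infty}\big),
\]
which is of type $\epsilon$ by \eqref{Hdecay} and \eqref{V}. The terms $\frac d{dt}\int\log Z\,dx$ and $\|u\|D$ are also of this type. Combining this with \eqref{F1} and \eqref{Is}, and using the symmetry of $\sigma$ and $S$, we arrive at
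\[
K'+\|\nabla u^h\|^2+I_*\le\int(\sigma-aS):\nabla(u^\ell-V)\,dx+\epsilon .
\]
By \eqref{sig} and Young's inequality,
\begin{align}\label{K1}
K'+\|\nabla u^h\|^2+\tfrac12I_*\le\|\nabla(u^\ell-V)\|^2+\epsilon .
\end{align}

To estimate the right-hand side, write $A_j=\int_B\phi_j(\psi-\Psi)\,dR+\int_B\phi_j\Psi\,dR$. By \eqref{HIs}, the first term has $L^2$ norm at most $C(4k)^{-j}H_*^{1/2}$. By \eqref{taylor}, the gradient of the second has $L^2$ norm at most $C(4k)^{-j}\|\nabla S\|$. Then \eqref{defv} gives
\[
\|\nabla(u^\ell-v)\|\le C\delta^2H_*^{\frac12}+C\|\nabla S\|,
\]
with $C$ depending only on $d$ and $k$. For small $\delta$ we conclude from Proposition \ref{prof1} and \eqref{HIs} that
\begin{align}\label{ul}
\|\nabla(u^\ell-V)\|^2\le\tfrac14I_*+\epsilon .
\end{align}
We insert this in \eqref{K1} and use $K\le C(\|\nabla u^h\|^2+I_*)+\omega$. For some $c>0$,
\[
K'+cK+\tfrac18\big(\|\nabla u^h\|^2+I_*\big)\le\epsilon .
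\]
Therefore, by \eqref{gron},
\begin{align}\label{K2}
H_*(t)+\int_t^{t+1}\big(\|\nabla u^h\|^2+I_*\big)ds=o(t^{-\gamma-1}).
\end{align}

\emph{Step 3: conclusion.} Relation \eqref{p2} follows from \eqref{K2}, \eqref{HIs} and \eqref{taylor}. Relation \eqref{p4} follows from \eqref{K2}, \eqref{ul} and \eqref{sig}. By \eqref{p2},
\[
\int A_0:S\,dx=\iint g\tp\,dR\,dx=\iint g^2\pin\,dR\,dx+o(t^{-\gamma-1}).
\]
So \eqref{Hs} and \eqref{taylor} give $H=\frac12\iint g^2\pin+o(t^{-\gamma-1})$. Finally,
\[
\int_Bg^2\pin\,dR=\frac{|S|^2}{2d(d+2)}\int_B|R|^4\pin\,dR,\qquad\|S\|^2=\tfrac12\|\nabla V\|^2 .
\]
With \eqref{beta} this proves \eqref{p3}.
\end{proof}

The proof of Theorem \ref{th3} is complete.

\begin{proof}[Proof of Theorem \ref{th1}]
The first assertion follows from Proposition \ref{zero}. If $u_0\in L^1$, then $\hat u_0$ is continuous, and $\xi\cdot\hat u_0=0$ forces $\hat u_0(0)=0$. Together with \eqref{v0u0} for $p=\frac d{d-1}$, this gives $\|v_0\|_{(r)}=o(r^{d/2})$. Theorem \ref{th2} with $\gamma=\frac d2$ yields the two bounds. Here $M=0$, so $\|\nabla^lV\|=o(t^{-\frac d4-\frac l2})$ by \eqref{heat}. The last assertion follows from \eqref{p1}, \eqref{p3} and \eqref{HI}.
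\end{proof}

The profiles give lower bounds.
\begin{coro}\label{lower}
In the setting of Theorem \ref{th3}, suppose that $\|V(0)\|_{(r)}\ge cr^\gamma$ for some $c>0$ and all small $r$. (For $\gamma<\gamma_*$ one has $V(0)=v_0$.) Then, for large $t$,
\[
\|u\|_{L^2}\asymp t^{-\frac\gamma2},\qquad\|\tp\|_{L^2(\LL^1)}\asymp H^{\frac12}\asymp t^{-\frac{\gamma+1}2},
\]
where $\asymp$ means that the ratio stays between two positive constants.
\end{coro}
\begin{proof}
Since also $\|V(0)\|_{(r)}\le Cr^\gamma$, there is $\kappa\in(0,1)$ such that the $L^2$ norm of $\hat V(0)$ on $\kappa r\le|\xi|\le r$ is at least $\frac c2r^\gamma$. Taking $r=t^{-1/2}$ gives $\|\nabla^lV\|\asymp t^{-\frac{\gamma+l}2}$. The map $S\mapsto\int_B|R\cdot SR|\pin\,dR$ is a norm on symmetric matrices, so $\|g\pin\|_{L^2(\LL^1)}\asymp\|\nabla V\|$. Now apply \eqref{p1}--\eqref{p3}.
\end{proof}

For example, take $\psi_0=\pin$ and $\hat u_0=i|\xi|^{\gamma-\gamma_*}e^{-|\xi|^2}(-\xi_2,\xi_1,0,\dots,0)$. The corollary applies for every $\gamma\in(0,\gamma_*)$. If $\gamma>\frac d2$, then $u_0$ is bounded and $O(|x|^{-\gamma-d/2})$, hence integrable. So neither exponent in Theorem \ref{th1} can be increased.

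We finish by returning to the solutions studied in \cite{LLY}. Let $s>1+\frac d2$, let $\psi_0(x,\cdot)$ be probability densities, and let $\|u_0\|_{H^s}+\|\tp_0\|_{H^s(\LL^2)}$ be small. By \cite{M08} there is a global solution with $\psi\ge0$ and
\[
(u,\tp)\in C(\R_+;H^s\times H^s(\LL^2)),\qquad(\nabla u,\pin\nabla_Rf)\in L^2(\R_+;H^s\times H^s(\LL^2)).
\]
\begin{coro}\label{strong}
This solution is admissible. If \textup{(a)} holds for some $0<\gamma\le\gamma_*$, then
\[
\|\tp-g\pin\|_{L^2(\LL^2)}=o(t^{-\frac{\gamma+1}2}),\qquad\|\tp\|_{L^2(\LL^2)}\le C(1+t)^{-\frac{\gamma+1}2}.
\]
In particular, under the hypotheses $u_0\in L^1$ and $\tp_0\in\LL^2(L^1_x)$ of \cite{LLY}, one has $\|u\|_{L^2}=o(t^{-\frac d4})$ and $\|\tp\|_{L^2(\LL^2)}=o(t^{-\frac d4-\frac12})$.
\end{coro}
\begin{proof}
We test the equations with $u$ and $\log\frac{f+\varepsilon}{1+\varepsilon}$ and let $\varepsilon\to0$. This gives \eqref{SEI} with equality, so the solution is admissible.

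The function $\eta=\tp-g\pin$ has mean zero in $R$. Since $\dv_R(SR\pin)=\dv_R(\nabla V\,R\pin)$, it solves
\[
\eta_t+u\cdot\nabla\eta-\dv_R\Big(\pin\nabla_R\frac\eta\pin\Big)=-\dv_R\big[\nabla u\,R(\eta+g\pin)+\nabla(u-V)R\pin\big]-(g_t+u\cdot\nabla g)\pin .
\]
Test with $\eta/\pin$ and use the Poincar\'e inequality for $\pin$, which is implied by Lemma \ref{LSI}. For $y=\|\eta\|_{L^2(\LL^2)}^2$ we get
\[
y'+cy\le C\|\nabla u\|_{L^\infty}^2\,y+C\big(\|\nabla(u-V)\|^2+\|\nabla u\|^2\|S\|_{L^\infty}^2+\|S_t\|^2+\|u\|^2\|\nabla S\|_{L^\infty}^2\big).
\]
The coefficient $\|\nabla u\|_{L^\infty}^2$ is integrable in time, so a bounded integrating factor removes it. By \eqref{p4}, \eqref{Hdecay} and \eqref{V}, the integral of the last bracket over $(t,t+1)$ is $o(t^{-\gamma-1})$. Hence $y=o(t^{-\gamma-1})$ by \eqref{gron}, and the bound on $\tp$ follows from \eqref{V}.

Lastly, $\LL^2(L^1_x)\subset L^1(\LL^1)$ and $\|\tp_0\|_{\LL^1}\le2$. Thus the data of \cite{LLY} satisfy the hypotheses of Theorem \ref{th1}, whose proof gives $\|\nabla V\|=o(t^{-\frac d4-\frac12})$.
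\end{proof}

\section{Existence of admissible weak solutions}
It remains to prove Proposition \ref{exist}. For part (i) we restart the solution whenever its energy defect becomes too large. This device is borrowed from the theory of dissipative solutions of the Euler system; see \cite{FJL}.

\begin{proof}[Proof of Proposition \ref{exist} \textup{(i)}]
We first check that $I<\infty$ implies \eqref{log2}. The weighted Sobolev inequality of \cite{M13} states that, for some $p>2$,
\[
\Big(\int_B|z|^p\pin\,dR\Big)^{2/p}\le C\int_B(|\nabla_Rz|^2+z^2)\pin\,dR .
\]
We may assume $p\le4$. Take $z=|\sqrt f-1|$. Then $z^2\le f\log f-f+1$, so the right-hand side is at most $C\iota$ by Lemma \ref{LSI}, where $\iota=\iota(\psi)$. Also $f\log^2f\le C(z^2+z^p)$. Hence $n^2:=\int_B\psi\log^2f\,dR\le C(\iota+\iota^2)$, and
\[
\frac{n^2}{1+n}\le\min(n^2,n)\le C\iota .
\]
So Theorem \ref{thM} can be applied afresh at any time at which $I$ is finite.

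Let $t_0=0$, and take a solution given by Theorem \ref{thM}. Suppose that we have a weak solution and a time $t_j$ such that $E(t_j)\le E(0)$ and
\[
\omega_j(t):=E(t_j)-\int_{t_j}^tD\,ds-E(t)\ge0\qquad\text{for all }t\ge t_j .
\]
Let $G_j=\{t>t_j:\ I(t)<\infty,\ \omega_j(t)>e^{-2t}\}$. If $G_j$ is empty, put $t_{j+1}=\infty$ and stop. Otherwise choose $t_{j+1}\in G_j$ with
\[
\int_{\inf G_j}^{t_{j+1}}e^t\,dt\le2^{-j}.
\]
Keep the solution on $[0,t_{j+1}]$ and continue it from $t_{j+1}$ by Theorem \ref{thM}. By weak continuity in time, the result is again a weak solution, and the step can be repeated.

By construction $E(t_{j+1})\le E(t_j)-e^{-2t_{j+1}}$. If the procedure does not stop, then $\sum_{j\ge1}e^{-2t_j}\le E(0)$, so $t_j\to\infty$. In either case we obtain a pair $(u,\psi)$ solving the equations for all times. Put
\[
\E(t)=E(t_j)-\int_{t_j}^tD\,ds\qquad\text{for }t_j\le t<t_{j+1}.
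\]
All jumps of $\E$ are downward, so the first condition in \eqref{adm} holds. In particular $E(t)+\int_0^tD\le E(0)$. We have $0\le\omega\le E(0)$ everywhere, and $\omega\le e^{-2t}$ a.e. outside the intervals $[\inf G_j,t_{j+1})$. Thus $\int_0^\infty e^t\omega\,dt\le1+2E(0)$.
\end{proof}

For part (ii) we use two known results.
\begin{itemize}
\item[(A)] (\cite{DL}.) A divergence free field $u\in L^2(0,T;H^1)$ has a flow $\Phi_t$ which preserves Lebesgue measure. If $m\in L^\infty(0,T;L^2)$ solves $m_t+\dv(um)=G\in L^1(0,T;L^2)$ with datum $m_0$, then $m(t,\Phi_t(y))=m_0(y)+\int_0^tG(s,\Phi_s(y))\,ds$ for a.e. $(t,y)$.
\item[(B)] (The chain rule for the entropy relative to a log-concave measure, \cite[Sections 8.3, 9.4, 10.1 and 10.4]{AGS}.) Let $\varrho_t$ be probability densities on $B$, extended by zero, with $\partial_t\varrho+\dv_R(\varrho W)=0$ in $\mathcal D'((0,T)\times\R^d)$. Assume that $\int_0^T\big(\int_B|W|^2\varrho\,dR+\iota(\varrho)\big)dt<\infty$. Then $h(\varrho_t)$ agrees a.e. with an absolutely continuous function whose derivative is $\int_BW\cdot\nabla_R(\varrho/\pin)\,\pin\,dR$.
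\end{itemize}

\begin{proof}[Proof of Proposition \ref{exist} \textup{(ii)}]
We apply (A) to $m=\int_B\phi\tp\,dR$, with $\phi$ in a countable dense subset of $C^1(\overline B)$. This is allowed by \eqref{HI}, and because the right-hand side of \eqref{weak} is bounded by $C(|\nabla u|+\iota(\psi)^{1/2})\in L^2_{t,x}$. It follows that, for a.e. $y$, the densities $\varrho_t=\psi(t,\Phi_t(y),\cdot)$ solve the continuity equation in (B) with
\[
W=(\nabla u\,R-\nabla_Rf/f)(t,\Phi_t(y),R).
\]
The integrability condition in (B) holds for a.e. $y$, since $\int_0^TD<\infty$ and $\Phi_t$ preserves measure. By (B) and Lemma \ref{ibp},
\[
\frac d{dt}h(\varrho_t)=\big(\sigma:\nabla u-\iota(\psi)\big)(t,\Phi_t(y)).
\]
Integrating in $y$, we get $H'=\int\sigma:\nabla u\,dx-I$ in $\mathcal D'(0,\infty)$.

For $d=2$, both $u\otimes u$ and $\sigma$ belong to $L^2_{t,x}$. So $u$ may be used as a test function in the momentum equation, and $\frac12\frac d{dt}\|u\|^2=-\|\nabla u\|^2-\int\sigma:\nabla u\,dx$. Hence $E(t)+\int_0^tD$ equals a constant for a.e. $t$. By weak lower semicontinuity it is at most this constant for every $t$. This proves \eqref{SEI}, and the solution is admissible.
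\end{proof}

\phantomsection
\addcontentsline{toc}{section}{\refname}
\begin{thebibliography}{99}
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, 2005.
\bibitem{BE} D. Bakry and M. \'Emery. Diffusions hypercontractives. In \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123, Springer, 1985.
\bibitem{Bird} R. B. Bird, C. F. Curtiss, R. C. Armstrong and O. Hassager. \emph{Dynamics of Polymeric Liquids, Vol. 2: Kinetic Theory}. Wiley, 1987.
\bibitem{BL} S. Bobkov and M. Ledoux. From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities. \emph{Geom. Funct. Anal.} 10, 2000.
\bibitem{Br} L. Brandolese. Characterization of solutions to dissipative systems with sharp algebraic decay. \emph{SIAM J. Math. Anal.} 48, 2016.
\bibitem{Ca} A. Carpio. Large-time behavior in incompressible Navier--Stokes equations. \emph{SIAM J. Math. Anal.} 27, 1996.
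\bibitem{CFLW} Z. Chen, M. Fei, L. Liu and J. Wu. Sharp decay characterization for the incompressible Oldroyd-B model in critical $L^p$ spaces. arXiv:2605.13598.
\bibitem{DL} R. J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98, 1989.
\bibitem{Doi} M. Doi and S. F. Edwards. \emph{The Theory of Polymer Dynamics}. Oxford University Press, 1986.
\bibitem{FJL} E. Feireisl, A. J\"ungel and M. Luk\'a\v{c}ov\'a-Medvid'ov\'a. Maximal dissipation and well-posedness of the Euler system of gas dynamics. arXiv:2501.05134.
\bibitem{FM} Y. Fujigaki and T. Miyakawa. Asymptotic profiles of nonstationary incompressible Navier--Stokes flows in the whole space. \emph{SIAM J. Math. Anal.} 33, 2001.
\bibitem{HZ} L. He and P. Zhang. $L^2$ decay of solutions to a micro-macro model for polymeric fluids near equilibrium. \emph{SIAM J. Math. Anal.} 40, 2009.
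\bibitem{HNNP} M. Hieber, T. H. Nguyen, C. J. Niche and C. F. Perusato. The asymptotic behaviour of Oldroyd-B fluids is almost Newtonian. arXiv:2603.04700.
\bibitem{JLLO} B. Jourdain, C. Le Bris, T. Leli\`evre and F. Otto. Long-time asymptotics of a multiscale model for polymeric fluid flows. \emph{Arch. Ration. Mech. Anal.} 181, 2006.
\bibitem{JLL} B. Jourdain, T. Leli\`evre and C. Le Bris. Existence of solution for a micro-macro model of polymeric fluid: the FENE model. \emph{J. Funct. Anal.} 209, 2004.
\bibitem{LY1} W. Luo and Z. Yin. The Liouville theorem and the $L^2$ decay for the FENE dumbbell model of polymeric flows. \emph{Arch. Ration. Mech. Anal.} 224, 2017.
\bibitem{LY2} W. Luo and Z. Yin. The $L^2$ decay for the 2D co-rotation FENE dumbbell model of polymeric flows. \emph{Adv. Math.} 343, 2019.
\bibitem{LLY} Z. Luo, W. Luo and Z. Yin. Large time behavior to the FENE dumbbell model of polymeric flows near equilibrium. arXiv:2011.12176.
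\bibitem{LMY} Z. Luo, Z. Meng and Z. Yin. Global regularity and optimal decay estimates of large solutions to the compressible FENE system. arXiv:2408.00993.
\bibitem{M08} N. Masmoudi. Well-posedness for the FENE dumbbell model of polymeric flows. \emph{Comm. Pure Appl. Math.} 61, 2008.
\bibitem{M13} N. Masmoudi. Global existence of weak solutions to the FENE dumbbell model of polymeric flows. \emph{Invent. Math.} 191, 2013. arXiv:1004.4015.
\bibitem{Renardy} M. Renardy. An existence theorem for model equations resulting from kinetic theories of polymer solutions. \emph{SIAM J. Math. Anal.} 22, 1991.
\bibitem{S85} M. E. Schonbek. $L^2$ decay for weak solutions of the Navier--Stokes equations. \emph{Arch. Rational Mech. Anal.} 88, 1985.
\bibitem{S09} M. E. Schonbek. Existence and decay of polymeric flows. \emph{SIAM J. Math. Anal.} 41, 2009.
\bibitem{Sk} Z. Skal\'ak. On the characterization of the Navier--Stokes flows with the power-like energy decay. \emph{J. Math. Fluid Mech.} 16, 2014.
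\bibitem{W} M. Wiegner. Decay results for weak solutions of the Navier--Stokes equations on $\R^n$. \emph{J. London Math. Soc.} 35, 1987.
\bibitem{YY} Z. Yao and R. Yu. Stability and large-time behavior for the N-dimensional Euler-FENE dumbbell model near an equilibrium. arXiv:2507.03962.
\bibitem{ZZ} H. Zhang and P. Zhang. Local existence for the FENE-dumbbell model of polymeric fluids. \emph{Arch. Ration. Mech. Anal.} 181, 2006.
\end{thebibliography}
\end{document}
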